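\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dom}{dom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Rates of semigroup approximation]
{On a short proof of convergence rates in approximation formulas for operator semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the convergence rates obtained by Gomilko and Tomilov for the Yosida, Dunford--Segal and Euler approximations of bounded $C_0$-semigroups, and for the general schemes generated by Bernstein functions. Each approximant is an average of the semigroup, and the orbit of a vector from $\dom(A^\alpha)$ is H\"older smooth of order $\alpha$. The rates then follow from Taylor's formula and Jensen's inequality, with the constant $8$ replaced by $2/\Gamma(1+\alpha)<2.26$. The same argument yields the faster rates for bounded analytic semigroups.
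\end{abstract}

\maketitle

\section{Introduction}

The formulas of Yosida, Dunford--Segal and Euler recover a $C_0$-semigroup $(e^{-tA})_{t\ge0}$ as a strong limit of simpler operators. How fast they converge on a vector $x$ depends on the smoothness of $x$, and a natural scale of smoothness is formed by the domains of the fractional powers $A^\alpha$. The rates on this scale were found by Gomilko and Tomilov \cite{GT}. The purpose of this note is to prove their main theorem by an elementary argument, in the following slightly stronger form.

\begin{thm}\label{main}
Suppose that $-A$ generates a $C_0$-semigroup on a Banach space $X$ with $M:=\sup_{t\ge0}\|e^{-tA}\|<\infty$. Let $\alpha\in(0,2]$ and $c_\alpha:=2/\Gamma(1+\alpha)$. If $x\in\dom(A^\alpha)$, $t>0$ and $n\in\N$, then
\begin{itemize}
\item[a)] {\rm [Yosida]}
\[
\|e^{-tA}x-e^{-ntA(n+A)^{-1}}x\|\le c_\alpha M\left(\frac{2t}{n}\right)^{\alpha/2}\|A^\alpha x\|;
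\]
\item[b)] {\rm [Dunford--Segal]}
\[
\|e^{-tA}x-e^{-nt(1-e^{-A/n})}x\|\le c_\alpha M\left(\frac{t}{n}\right)^{\alpha/2}\|A^\alpha x\|;
\]
\item[c)] {\rm [Euler]}
\[
\|e^{-tA}x-(1+tA/n)^{-n}x\|\le c_\alpha M\left(\frac{t^2}{n}\right)^{\alpha/2}\|A^\alpha x\|.
\]
\end{itemize}
\end{thm}

The minimum of $\Gamma$ on $(0,\infty)$ is $0.8856\ldots$, so $c_\alpha<2.26$. As $2^{\alpha/2}\le2$, Theorem \ref{main} contains \cite[Theorem 1.3]{GT}, where the constants are $16$, $8$ and $8$. We also prove the general version \cite[Theorem 5.1]{GT} for Bernstein functions, see Theorem \ref{bernrates}.

Let us describe the earlier proofs. For Euler's formula, the case $\alpha=2$ goes back to Brenner and Thom\'ee \cite{BT}, Favard spaces were treated by Kov\'acs \cite{Ko}, and c) was proved, up to the constant, in \cite{GTE} by estimating convolutions with the gamma density. In \cite{GT} the problem is transferred by the Hille--Phillips calculus to the Banach algebra of Laplace transforms of bounded measures. The norm of the error function divided by $z^2$ is computed there, and fractional $\alpha$ is reached through an interpolation principle based on generalized Stieltjes functions. Gomilko, Kosowicz and Tomilov \cite{GKT} extended the functional calculus approach to bounded completely monotone functions, and obtained the constant $4$ for $\alpha\in(0,2)$.

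We estimate the orbit $u(s)=e^{-sA}x$ rather than the error function. Each approximant in Theorem \ref{main} equals $\int u\,d\nu$ for a probability measure $\nu$ with mean $t$. Such an average reproduces affine functions. If $x\in\dom(A^\alpha)$, then $u$ differs from an affine function with value $u(t)$ at $t$ by at most $c_\alpha M\|A^\alpha x\|\,|s-t|^\alpha$. So the error is bounded by a central moment of $\nu$, and hence by a power of its variance. No estimates in a function algebra and no interpolation are needed. The entire argument consists of Lemma \ref{holder} and Theorem \ref{average}, both proved in a few lines.

The ingredients are classical, and we claim only their use for this theorem. Viewing approximation formulas as expectations is due to Chung \cite{Chung}. Butzer and Hahn \cite{BH} and Pfeifer \cite{Pf} derived rates in this way; in particular, Taylor expansion gives bounds in terms of variances on $\dom(A)$ and $\dom(A^2)$. Their work, whose relation to \cite{GT} is discussed in \cite[Introduction]{GKT}, is the closest to ours in method. Bounding a H\"older error by the variance is the device used by Kac \cite{Kac} for Bernstein polynomials, and in the Lipschitz case by Chernoff \cite{Ch}. Lemma \ref{holder} is a known estimate, and the kernel in its proof belongs to the calculus of Berens, Butzer and Westphal \cite{BBW}, \cite{We}. We prove it in full.

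The method applies equally to analytic semigroups. It gives the second theorem announced in the introduction of \cite{GT}, without the matrix semigroups and the operator interpolation used there.

\begin{thm}\label{mainan}
Suppose that $-A$ generates a bounded analytic $C_0$-semigroup on $X$. There is a constant $C$ such that, whenever $\alpha\in[0,1]$, $x\in\dom(A^\alpha)$, $t>0$ and $n\in\N$, the left-hand sides in a) and b) of Theorem \ref{main} are at most $Cn^{-1}t^{\alpha-1}\|A^\alpha x\|$, and the left-hand side in c) is at most $Cn^{-1}t^{\alpha}\|A^\alpha x\|$.
\end{thm}

Lower bounds showing that these rates cannot in general be improved are a separate result, \cite[Section 7]{GT}, which we do not revisit. No statement from \cite{GT}, \cite{GTE} or \cite{GKT} is used in our proofs.

\section{Notations}

Throughout, $X\neq\{0\}$ is a complex Banach space, $-A$ generates a bounded $C_0$-semigroup on $X$, and
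\[
M:=\sup_{t\ge0}\|e^{-tA}\|\ge1,\qquad c_\alpha:=\frac{2}{\Gamma(1+\alpha)},\qquad A^0:=I.
\]
The operator $A$ need not be injective. We write $\R_+=[0,\infty)$ and denote the unit mass at $s$ by $\delta_s$. For $t>0$ and $\sigma\ge0$, let $\mathcal P(t,\sigma^2)$ be the set of Borel probability measures $\nu$ on $\R_+$ such that
\[
\int_{\R_+}s\,\nu(ds)=t,\qquad \int_{\R_+}(s-t)^2\,\nu(ds)=\sigma^2 .
\]
The corresponding \emph{average} of the semigroup is the operator
\[
T_\nu x:=\int_{\R_+}e^{-sA}x\,\nu(ds),\qquad x\in X.
\]

\section{Fractional powers, averages and Bernstein functions}

We need three textbook properties of fractional powers, see \cite[Propositions 3.1.1 and 3.1.9, and Section 3.3]{Ha}. Let $\beta\in(0,1]$.
\begin{itemize}
\item[(F1)] For $\varepsilon>0$ the operator $(A+\varepsilon)^\beta$ maps $\dom(A^\beta)$ bijectively onto $X$, and
\[
(A+\varepsilon)^{-\beta}y=\frac1{\Gamma(\beta)}\int_0^\infty r^{\beta-1}e^{-\varepsilon r}e^{-rA}y\,dr,\qquad y\in X.
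\]
\item[(F2)] If $x\in\dom(A^\beta)$, then $(A+\varepsilon)^\beta x\to A^\beta x$ as $\varepsilon\to0+$.
\item[(F3)] $A^{1+\beta}=A^\beta A$, with equality of domains.
\end{itemize}

Next we write the three approximants as averages.

\begin{exa}\label{three}
For $k\in\N$ and $h>0$ let $\gamma_{k,h}$ be the gamma distribution with density $h^{-k}s^{k-1}e^{-s/h}/(k-1)!$, and put $\gamma_{0,h}:=\delta_0$. Its mean is $kh$ and its second moment is $k(k+1)h^2$. The Laplace formula for powers of the resolvent \cite[Corollary II.1.11]{EN} says that
\[
(1+hA)^{-k}=T_{\gamma_{k,h}}.
\]
Fix $t>0$ and $n\in\N$. The Poisson weights $p_k:=e^{-nt}(nt)^k/k!$ satisfy $\sum p_k=1$, $\sum kp_k=nt$ and $\sum k^2p_k=(nt)^2+nt$.

a) \emph{Yosida.} Since $A(n+A)^{-1}=1-(1+A/n)^{-1}$, the exponential series gives
\[
e^{-ntA(n+A)^{-1}}=\sum_{k=0}^\infty p_k(1+A/n)^{-k}=T_\nu,\qquad
\nu=\sum_{k=0}^\infty p_k\gamma_{k,1/n}\in\mathcal P\Bigl(t,\frac{2t}n\Bigr).
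\]

b) \emph{Dunford--Segal.} In the same way,
\[
e^{-nt(1-e^{-A/n})}=\sum_{k=0}^\infty p_ke^{-kA/n}=T_\nu,\qquad
\nu=\sum_{k=0}^\infty p_k\delta_{k/n}\in\mathcal P\Bigl(t,\frac tn\Bigr).
\]

c) \emph{Euler.} Here $(1+tA/n)^{-n}=T_\nu$ with $\nu=\gamma_{n,t/n}\in\mathcal P(t,t^2/n)$.
\end{exa}

The rest of this section is needed only for the general schemes of \cite{GT}, not for Theorems \ref{main} and \ref{mainan}. A smooth function $\varphi:(0,\infty)\to\R_+$ is \emph{Bernstein} if $(-1)^{k-1}\varphi^{(k)}\ge0$ for all $k\in\N$. As in \cite{GT}, let $\Phi$ consist of the Bernstein functions with
\[
\varphi(0+)=0,\qquad \varphi'(0+)=1,\qquad |\varphi''(0+)|<\infty .
\]
The semigroup generated by $-\varphi(A)$ is given by Bochner--Phillips subordination \cite[Theorems 5.2 and 12.6]{SSV}: for each $\tau>0$ there is a positive measure $\mu_\tau$ on $\R_+$ with Laplace transform $e^{-\tau\varphi}$, and $e^{-\tau\varphi(A)}x=\int e^{-sA}x\,\mu_\tau(ds)$.

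\begin{lemma}\label{moments}
Let $\varphi\in\Phi$, $t>0$ and $n\in\N$. Then
\begin{align*}
e^{-nt\varphi(A/n)}&=T_\nu\quad\text{for some }\nu\in\mathcal P\bigl(t,|\varphi''(0+)|\,t/n\bigr),\\
e^{-n\varphi(tA/n)}&=T_\nu\quad\text{for some }\nu\in\mathcal P\bigl(t,|\varphi''(0+)|\,t^2/n\bigr).
\end{align*}
\end{lemma}

\begin{proof}
For $\tau,h>0$, subordination applied to $hA$ gives $e^{-\tau\varphi(hA)}=T_\nu$, where $\nu$ is the image of $\mu_\tau$ under $s\mapsto hs$. The Laplace transform of $\nu$ is $g(z)=e^{-\tau\varphi(hz)}$. By monotone convergence, the moments of $\nu$ of orders $0,1,2$ are
\[
g(0+)=1,\qquad -g'(0+)=\tau h,\qquad g''(0+)=(\tau h)^2+\tau h^2|\varphi''(0+)|.
\]
Take $(\tau,h)=(nt,1/n)$ and $(\tau,h)=(n,t/n)$.
\end{proof}

\section{H\"older estimates for orbits and their averages}

Fractional powers enter the argument only through the next lemma and (F3).

\begin{lemma}\label{holder}
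If $\beta\in(0,1]$ and $x\in\dom(A^\beta)$, then
\[
\|e^{-sA}x-e^{-tA}x\|\le c_\beta M\,|s-t|^\beta\,\|A^\beta x\|,\qquad s,t\ge0 .
\]
\end{lemma}

\begin{proof}
We may assume that $h:=t-s>0$. Put $k(r):=r^{\beta-1}/\Gamma(\beta)$ for $r>0$, and $k(r):=0$ for $r\le0$. Let $\varepsilon>0$ and $B:=A+\varepsilon$. By (F1), $x=\int_0^\infty k(r)e^{-rB}B^\beta x\,dr$, so
\[
e^{-sB}x-e^{-tB}x=\int_0^\infty\bigl(k(r)-k(r-h)\bigr)\,e^{-(s+r)B}B^\beta x\,dr .
\]
Since $k$ is nonincreasing on $(0,\infty)$, for every $L>h$ we have
\[
\int_0^L|k(r)-k(r-h)|\,dr=2\int_0^hk(r)\,dr-\int_{L-h}^Lk(r)\,dr\le c_\beta h^\beta .
\]
Hence $\|e^{-sB}x-e^{-tB}x\|\le c_\beta Mh^\beta\|B^\beta x\|$. Let $\varepsilon\to0+$ and use (F2).
\end{proof}

Let $\nu\in\mathcal P(t,\sigma^2)$ and $u(s):=e^{-sA}x$. If $u$ is differentiable at $t$, then, because $\nu$ has mass $1$ and mean $t$,
\begin{equation}\label{taylor}
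T_\nu x-e^{-tA}x=\int_{\R_+}R(s)\,\nu(ds),\qquad R(s):=u(s)-u(t)-(s-t)u'(t).
\end{equation}

\begin{thm}\label{average}
Let $\nu\in\mathcal P(t,\sigma^2)$, $\alpha\in(0,2]$ and $x\in\dom(A^\alpha)$. Then
\[
\|T_\nu x-e^{-tA}x\|\le c_\alpha M\,\sigma^\alpha\,\|A^\alpha x\| .
\]
\end{thm}

\begin{proof}
By Jensen's inequality, $\int|s-t|^\alpha\,\nu(ds)\le\sigma^\alpha$. So it is enough to show that
\begin{equation}\label{moment}
\|T_\nu x-e^{-tA}x\|\le c_\alpha M\|A^\alpha x\|\int_{\R_+}|s-t|^\alpha\,\nu(ds).
\end{equation}
For $\alpha\le1$ this is Lemma \ref{holder} integrated against $\nu$. Let $\alpha>1$. By (F3), $x\in\dom(A)$ and $Ax\in\dom(A^{\alpha-1})$. Thus $u'(r)=-e^{-rA}Ax$, and Lemma \ref{holder} applied to $Ax$ with $\beta=\alpha-1$ gives
\[
\|R(s)\|=\Bigl\|\int_t^s\bigl(u'(r)-u'(t)\bigr)\,dr\Bigr\|
\le\frac{c_{\alpha-1}}{\alpha}\,M\,|s-t|^\alpha\,\|A^\alpha x\| .
\]
As $c_{\alpha-1}/\alpha=c_\alpha$, \eqref{moment} follows from \eqref{taylor}.
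\end{proof}

\section{Applications: rates for bounded $C_0$-semigroups}

It remains to insert the variances.

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{average} to the three measures of Example \ref{three}, for which $\sigma^2$ equals $2t/n$, $t/n$ and $t^2/n$, respectively.
\end{proof}

Using Lemma \ref{moments} in place of Example \ref{three}, we obtain \cite[Theorem 5.1]{GT} with $c_\alpha$ in place of $8$.

\begin{thm}\label{bernrates}
Let $\varphi\in\Phi$, $\alpha\in(0,2]$ and $x\in\dom(A^\alpha)$. For $t>0$ and $n\in\N$,
\begin{align*}
\|e^{-nt\varphi(A/n)}x-e^{-tA}x\|&\le c_\alpha M\left(\frac{t\,|\varphi''(0+)|}{n}\right)^{\alpha/2}\|A^\alpha x\|,\\
\|e^{-n\varphi(tA/n)}x-e^{-tA}x\|&\le c_\alpha M\left(\frac{t^2|\varphi''(0+)|}{n}\right)^{\alpha/2}\|A^\alpha x\|.
\end{align*}
\end{thm}

\begin{rem}\label{integer}
For $\beta=1$, Lemma \ref{holder} holds with constant $1$ instead of $c_1=2$, since $e^{-sA}x-e^{-tA}x=\int_s^te^{-rA}Ax\,dr$. The proof of Theorem \ref{average} therefore gives the constants $1$ and $1/2$ for $\alpha=1$ and $\alpha=2$. This recovers \cite[Remark 5.2]{GT}.
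\end{rem}

\begin{rem}
Let $g$ be completely monotone with $g(0+)=1$, $g'(0+)=-1$ and $g''(0+)<\infty$. By Bernstein's theorem, $g(tz/n)^n$ is the Laplace transform of a measure in $\mathcal P\bigl(t,(g''(0+)-1)t^2/n\bigr)$. Hence Theorem \ref{average} and Remark \ref{integer} also yield \cite[Theorem 1.1]{GKT}, with $c_\alpha$ in place of $4$.
\end{rem}

\section{Rates for analytic semigroups}

Assume now that $(e^{-tA})_{t\ge0}$ is bounded analytic. Then every orbit $u(s)=e^{-sA}x$ is smooth on $(0,\infty)$, with $u^{(k)}(s)=(-A)^ke^{-sA}x$, and
\[
M_1:=\sup_{s>0}\|sAe^{-sA}\|<\infty,
\]
see \cite[Theorem II.4.6]{EN}. In particular, \eqref{taylor} holds for every $x\in X$. Put
\[
N:=M+M_1,\qquad \omega(t,x):=\sup_{0\le s\le t}\|e^{-sA}x-x\| .
\]
All the rates come from one inequality. Its proof uses two familiar devices: the integral mean of an orbit, as in \cite{BB}, and the separation of a probability distribution into a central part and a tail, as in \cite{Za}.

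\begin{thm}\label{averagean}
If $\nu\in\mathcal P(t,\sigma^2)$ and $x\in X$, then
\[
\|T_\nu x-e^{-tA}x\|\le12N^2\,\frac{\sigma^2}{t^2}\,\omega(t,x).
\]
\end{thm}

\begin{proof}
Write $\omega:=\omega(t,x)$. From $A\int_0^re^{-sA}x\,ds=x-e^{-rA}x$ we get
\[
rAe^{-rA}x=e^{-rA}(x-e^{-rA}x)+Ae^{-rA}\int_0^r(x-e^{-sA}x)\,ds,
\]
and therefore
\begin{equation}\label{first}
r\|Ae^{-rA}x\|\le N\omega,\qquad 0<r\le t.
\end{equation}
For $r\ge t/2$ it follows that
\[
\|u''(r)\|\le\|Ae^{-(r-t/4)A}\|\,\|Ae^{-(t/4)A}x\|\le\frac{16N^2\omega}{t^2}.
\]
So Taylor's formula gives $\|R(s)\|\le8N^2\omega\,(s-t)^2/t^2$ for $s\ge t/2$. If $0\le s<t/2$, then $1\le4(s-t)^2/t^2$. By \eqref{first} and $N\ge1$,
\[
\|R(s)\|\le\|u(s)-u(t)\|+t\|u'(t)\|\le(2+N)\,\omega\le12N^2\omega\,\frac{(s-t)^2}{t^2}.
\]
Now integrate against $\nu$ and use \eqref{taylor}.
\end{proof}

\begin{cor}\label{coran}
Let $\nu\in\mathcal P(t,\sigma^2)$, $\alpha\in[0,1]$ and $x\in\dom(A^\alpha)$. Then
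\[
\|T_\nu x-e^{-tA}x\|\le36MN^2\,\sigma^2\,t^{\alpha-2}\,\|A^\alpha x\| .
\]
\end{cor}

\begin{proof}
We have $\omega(t,x)\le3Mt^\alpha\|A^\alpha x\|$. This is trivial for $\alpha=0$, and follows from Lemma \ref{holder} for $\alpha\in(0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainan}]
Apply Corollary \ref{coran} to the measures of Example \ref{three}. One may take $C=72MN^2$.
\end{proof}

Likewise, Corollary \ref{coran} and Lemma \ref{moments} give the general result of \cite[Section 6]{GT}.

\begin{thm}\label{bernan}
Let $(e^{-tA})_{t\ge0}$ be bounded analytic, let $\varphi\in\Phi$, and put $C:=36MN^2|\varphi''(0+)|$. For $\alpha\in[0,1]$, $x\in\dom(A^\alpha)$, $t>0$ and $n\in\N$,
\begin{align*}
\|e^{-nt\varphi(A/n)}x-e^{-tA}x\|&\le\frac{C}{n\,t^{1-\alpha}}\,\|A^\alpha x\|,\\
\|e^{-n\varphi(tA/n)}x-e^{-tA}x\|&\le\frac{C\,t^{\alpha}}{n}\,\|A^\alpha x\|.
\end{align*}
\end{thm}

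\begin{rem}
We have not tried to optimize the constants in this section. Smaller ones are obtained by functional calculus methods in \cite[Theorems 1.3 and 1.4]{GKT}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BBW} H. Berens, P. L. Butzer and U. Westphal, \emph{Representation of fractional powers of infinitesimal generators of semigroups}, Bull. Amer. Math. Soc. \textbf{74} (1968), 191--196.

\bibitem{BT} P. Brenner and V. Thom\'ee, \emph{On rational approximations of semigroups}, SIAM J. Numer. Anal. \textbf{16} (1979), 683--694.

\bibitem{BB} P. L. Butzer and H. Berens, \emph{Semi-Groups of Operators and Approximation}, Springer, New York, 1967.

\bibitem{BH} P. L. Butzer and L. Hahn, \emph{A probabilistic approach to representation formulae for semigroups of operators with rates of convergence}, Semigroup Forum \textbf{21} (1980), 257--272.

\bibitem{Ch} P. R. Chernoff, \emph{Note on product formulas for operator semigroups}, J. Funct. Anal. \textbf{2} (1968), 238--242.

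\bibitem{Chung} K. L. Chung, \emph{On the exponential formulas of semi-group theory}, Math. Scand. \textbf{10} (1962), 153--162.

\bibitem{EN} K.-J. Engel and R. Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer, New York, 2000.

\bibitem{GKT} A. Gomilko, S. Kosowicz and Yu. Tomilov, \emph{A general approach to approximation theory of operator semigroups}, J. Math. Pures Appl. \textbf{127} (2019), 216--267. Numbering as in arXiv:1801.06749.

\bibitem{GTE} A. Gomilko and Yu. Tomilov, \emph{On rates in Euler's formula for $C_0$-semigroups}, arXiv:1301.4406.

\bibitem{GT} A. Gomilko and Yu. Tomilov, \emph{On convergence rates in approximation theory for operator semigroups}, J. Funct. Anal. \textbf{266} (2014), 3040--3082. Numbering as in arXiv:1307.1626.

\bibitem{Ha} M. Haase, \emph{The Functional Calculus for Sectorial Operators}, Birkh\"auser, Basel, 2006.

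\bibitem{Kac} M. Kac, \emph{Une remarque sur les polyn\^omes de M. S. Bernstein}, Studia Math. \textbf{7} (1938), 49--51.

\bibitem{Ko} M. Kov\'acs, \emph{On the convergence of rational approximations of semigroups on intermediate spaces}, Math. Comp. \textbf{76} (2007), 273--286.

\bibitem{Pf} D. Pfeifer, \emph{Approximation-theoretic aspects of probabilistic representations for operator semigroups}, J. Approx. Theory \textbf{43} (1985), 271--296.

\bibitem{SSV} R. L. Schilling, R. Song and Z. Vondra\v{c}ek, \emph{Bernstein Functions: Theory and Applications}, de Gruyter, Berlin, 2010.

\bibitem{We} U. Westphal, \emph{Ein Kalk\"ul f\"ur gebrochene Potenzen infinitesimaler Erzeuger von Halbgruppen und Gruppen von Operatoren. Teil I: Halbgruppenerzeuger}, Compositio Math. \textbf{22} (1970), 67--103.

\bibitem{Za} V. A. Zagrebnov, \emph{Notes on the Chernoff estimate}, arXiv:2205.04794.

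\end{thebibliography}

\end{document}
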